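\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\mMCVF}{\ensuremath{m}\textup{MCVF}}

\title[A sphere theorem for $m$-modified conformal fields]{A Sphere Theorem and the Classification of Complete $m$-Modified Conformal Vector Fields on Riemannian Manifolds}
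\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed Riemannian manifold of dimension $n\ge3$ that carries a nonzero $m$-modified conformal vector field is diffeomorphic to the standard sphere. No assumption is made on the curvature, the conformal factor or the dual one-form. More generally, all complete such fields in dimension $n\ge3$, together with their metrics, fall into four explicit families. The metrics on the sphere need not be conformally flat, and the fields need not be closed. On a closed Einstein manifold, however, the metric must be round and the field must be a gradient, which answers a question of Sharma and Poddar. We also settle the cases of closed surfaces and of complete metrics with constant conformal factor.
\end{abstract}

\maketitle

\section{Introduction}

What can a Riemannian manifold look like if it carries a nonzero $m$-modified conformal vector field? We answer this question in dimension $n\ge3$ whenever the flow of the field is complete, and hence for every closed manifold.

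Let $m>0$. A vector field $X$ on $(M,g)$ is an \emph{$m$-modified conformal vector field} (\mMCVF{}) if
\begin{equation}\label{eq:main}
 \frac12\Lie_Xg-\frac1m X^\flat\otimes X^\flat=\sigma g
\end{equation}
for some function $\sigma$, called the conformal factor. On an Einstein manifold, the solutions are exactly the generalized $m$-quasi-Einstein structures.

Zhang and Chen \cite{ZC} introduced these fields, excluded fields of constant length on closed manifolds, and classified the left-invariant Riemannian examples. Li, Deng and Zhang \cite{LDZ} treated left-invariant fields of arbitrary signature in even dimensions, and Li \cite{Li} compared the metrics for which a given field is conformal or $m$-modified conformal. On a closed Riemannian manifold, Poddar and Sharma \cite{PS} showed that $X=0$ if $\sigma$ is constant. Further vanishing theorems and an example on the round sphere are given in \cite{DBCF}.

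The closest results to ours are those of Sharma and Poddar \cite[Theorem 5.3 and Corollary 5.2]{SP}. Assuming $dX^\flat=0$, they characterize the round sphere among closed manifolds that are Einstein, or that have positive Ricci curvature and constant scalar curvature. They ask what happens on a closed Einstein manifold when $dX^\flat\ne0$ \cite[Remark 5.1]{SP}. Closedness of $X^\flat$ is a strong hypothesis: it reduces \eqref{eq:main} locally to the classical equation $\Hess v=\lambda g$ studied in \cite{Tashiro,OS}.

Our classification is built on one formula. Let $(N,\gamma_N)$ be a connected Riemannian manifold, let $\eta$ be a one-form on $N$, and let $W>0$ be a function on $\R\times N$ with $W_t<0$. Put
\begin{equation}\label{eq:model}
 g_W=-\frac{mW_t}{2W}\Bigl((dt+\eta)^2+W\gamma_N\Bigr),\qquad X=\partial_t .
\end{equation}

\begin{maintheorem}\label{thm:A}
Let $X$ be a nonzero complete \mMCVF{} on a Riemannian manifold $(M,g)$ of dimension $n\ge3$. Then $(M,g,X)$ is isomorphic to a member of exactly one of the following families.
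\begin{enumerate}[label=\textup{\Roman*.},leftmargin=*]
\item \emph{No zero and no closed orbit.} The manifold is $\R\times N$, with \eqref{eq:model}.
\item \emph{One closed orbit.} The manifold is the quotient of \eqref{eq:model}, with $N=\R^{n-1}$ Euclidean and $\eta=0$, by $(t,y)\mapsto(t+T,Ay)$. Here $T>0$, $A$ is a linear similarity of ratio $\lambda>1$, and $W(t+T,Ay)=\lambda^{-2}W(t,y)$.
\item \emph{One zero.} The manifold is $\R^n$, and
\[
 X=cx+Fx,\qquad g^{-1}=\frac{2\,(\delta^{-1}-kX\otimes X)}{m\,(Xk+2ck)} .
\]
Here $c\ne0$, $F$ is skew-symmetric, $\delta$ is the Euclidean metric, and $k$ is a smooth function with $Xk+2ck>0$ and $k\,\delta(X,X)<1$.
\item \emph{Two zeros.} The manifold is obtained from \eqref{eq:model}, with $N=\Sph^{n-1}$ the unit sphere and $\eta=0$, by adding the origins of the charts
\[
 x_-=e^{a_-t}y,\qquad x_+=e^{-a_+t}\Psi(y).
\]
Here $a_\pm>0$, $\Psi$ is a M\"obius transformation of $\Sph^{n-1}$ with scale factor $|\Psi'|$, and
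\begin{equation}\label{eq:poles}
 W=\frac{1-|x_-|^2k_-(x_-)}{a_-^2}=|\Psi'(y)|^2\,\frac{1+|x_+|^2k_+(x_+)}{a_+^2}
\end{equation}
for smooth functions $k_\pm$ on $\R^n$ with $k_\pm(0)>0$.
\end{enumerate}
Conversely, each member of these families is a smooth Riemannian manifold with a nonzero complete \mMCVF{}.
\end{maintheorem}

Theorem~\ref{thm:A} plays the role for \eqref{eq:main} that the theorems of Obata, Ferrand and Schoen \cite{Obata,Ferrand,Schoen} play for conformal fields. Those theorems do not apply here, because the flow of $X$ is not conformal for $g$. Their conclusion of conformal flatness also fails, as the next result shows.

\begin{maintheorem}\label{thm:B}
A closed Riemannian manifold $(M,g)$ of dimension $n\ge3$ with a nonzero \mMCVF{} $X$ belongs to family~\textup{IV}. In particular, $M$ is diffeomorphic to the standard sphere $\Sph^n$, and $X$ has exactly two zeros. Moreover:
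\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g$ is Einstein, then $(M,g)$ is a round sphere in $\R^{n+1}$ and $X=-m\grad\log v$, where $v>0$ is the restriction of an affine function.
\item If $dX^\flat=0$, then $g$ is conformal to a round metric. If in addition the scalar curvature is constant, then $g$ is round.
\item For every $n\ge3$, there are solutions on $\Sph^n$ for which $dX^\flat\not\equiv0$ and $g$ is not conformally flat.
\end{enumerate}
A closed Riemannian surface carries a nonzero \mMCVF{} if and only if its Euler characteristic is positive.
\end{maintheorem}

Part (i) answers the question of Sharma and Poddar: non-closed solutions do not exist on closed Einstein manifolds of dimension $n\ge3$. Part (ii) removes positivity of the Ricci curvature from \cite[Theorem 5.3(i)]{SP}. We do not decide whether constant scalar curvature alone forces roundness.

The same methods determine the complete metrics with constant conformal factor, without any homogeneity assumption.

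\begin{maintheorem}\label{thm:C}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$ with a nonzero \mMCVF{} $X$ whose conformal factor is constant. Then this constant is negative. After multiplying $g$ and $X$ by positive constants so that $m=1$ and $\sigma=-1$, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M=\R^n$, $X=-x+Fx$ with $F$ skew-symmetric, and $g^{-1}=\delta^{-1}+X\otimes X$;
\item the universal cover is $\R\times N$, with $g=dt^2+e^{-2t}g_N$, $X=\partial_t$ and $g_N$ complete.
\end{enumerate}
All these metrics are complete, and all are solutions.
\end{maintheorem}

The proof of Theorem~\ref{thm:A} has three ingredients. First, the forward flow does not increase distances for the metric $g/g(X,X)$. Second, in dimension $n\ge3$ every zero of $X$ is a source or a sink. This is a local fact with no analogue for conformal fields, whose zeros may be elliptic or parabolic. Third, when there are two zeros, they induce two different conformally flat metrics on their common basin, and this forces $X^\perp$ to be integrable.

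Section~\ref{sec:identities} introduces the contracted metric, and Section~\ref{sec:zeros} studies the zeros. Theorem~\ref{thm:A} is proved in Section~\ref{sec:global}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:applications}.

\medskip
\noindent\textbf{Notation and conventions.}
Everything is smooth, and $M$ is connected and has no boundary. A field is nonzero if it does not vanish identically, and complete if its flow $\Phi_t$ exists for all $t\in\R$. Replacing $g$ by $g/m$ turns a solution of \eqref{eq:main} into a solution with $m=1$ and the same $X$ and $\sigma$. \emph{In all proofs we therefore take $m=1$.}

We put $\alpha=g(X,\cdot)$, $s=g(X,X)$ and $M_0=\{s>0\}$. In Euclidean coordinates, $|V|$ is the Euclidean norm, $V^*=\delta(V,\cdot)$ and $\Def V=\frac12\Lie_V\delta$. The metric of the unit sphere $\Sph^{n-1}$ is $g_{\Sph}$. A function on a round sphere is called affine if it is the restriction of an affine function. In dimension at least two, these are exactly the functions whose Hessian is pure trace.

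\section{Differential identities and a contracted metric}\label{sec:identities}

Inserting $X$ once or twice in \eqref{eq:main}, or raising both indices, gives
\begin{equation}\label{eq:identities}
 \Lie_X\alpha=2(\sigma+s)\alpha,\qquad Xs=2(\sigma+s)s,\qquad
 \Lie_Xg^{-1}=-2\sigma g^{-1}-2X\otimes X .
\end{equation}
The last identity is equivalent to \eqref{eq:main}; see \cite[Lemma 2.1]{LDZ} and \cite[Lemma 2.1]{Li}. On $M_0$, define
\[
 \hat g=\frac gs,\qquad \theta=\frac\alpha s,\qquad \gamma=\hat g-\theta^2,\qquad \Omega=d\theta .
\]
Then $\theta(X)=1$, and $\gamma$ is positive semidefinite with kernel $\R X$. The same rescaling turns an ordinary conformal field into a Killing field. Here it turns the flow into a contraction.

\begin{lemma}\label{lem:contraction}
On $M_0$ we have
\begin{equation}\label{eq:contraction}
 \Lie_X\theta=0,\qquad \Lie_X\gamma=-2s\gamma,\qquad \iota_X\Omega=0,\qquad
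 X|\Omega|_{\hat g}^2=4s|\Omega|_{\hat g}^2 .
\end{equation}
In particular, if $X$ is complete and $t\ge0$, then $\Phi_t$ does not increase $\hat g$-lengths.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:identities}. Also
\[
 \Lie_X\hat g=\frac{2\sigma g+2\alpha^2}{s}-\frac{2(\sigma+s)g}{s}=-2s\gamma ,
\]
which gives the second. Cartan's formula gives $\iota_X\Omega=0$. Thus $\Omega$ is an invariant two-form whose norm is computed with $\gamma$, and the last identity follows.
\end{proof}

\begin{lemma}\label{lem:model}
The pair \eqref{eq:model} solves \eqref{eq:main}. Conversely, if $X$ is a complete \mMCVF{} whose flow acts properly on $M_0$, then each component of $(M_0,g,X)$ has the form \eqref{eq:model}.
\end{lemma}

\begin{proof}
For \eqref{eq:model} we have $s=-W_t/(2W)$, $\theta=dt+\eta$ and $\gamma=W\gamma_N$. Hence $\Lie_X\gamma=-2s\gamma$ and
\[
 \Lie_Xg=\Bigl(\frac{Xs}{s}-2s\Bigr)g+2\alpha^2 .
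\]
Conversely, a proper action of $\R$ is free and defines a trivial principal bundle $\R\times N$. By \eqref{eq:contraction}, $\theta=dt+\eta$ for a form $\eta$ on $N$. Moreover $\gamma=W\gamma_N$, where $\gamma_N$ is the restriction of $\gamma$ to $t=0$ and $W=\exp(-2\int_0^ts)$. Since $g=s(\theta^2+\gamma)$, this is \eqref{eq:model}.
\end{proof}

\section{The zeros of the field}\label{sec:zeros}

At a zero $p$, equation \eqref{eq:main} gives $(\nabla X)_p=\sigma(p)\,\mathrm{Id}+F$ with $F$ skew-symmetric. So $p$ is a source if $\sigma(p)>0$ and a sink if $\sigma(p)<0$. We first show that no other case occurs, and then describe the metric on the basin of $p$.

\subsection{Nondegeneracy}

No completeness is needed in this subsection.

\begin{lemma}\label{lem:jet}
Let $n\ge3$. If $X$, $\nabla X$ and $d\sigma$ vanish at one point, then $X\equiv0$.
\end{lemma}

\begin{proof}
Put $J=(X,\nabla X,d\sigma)$. The tensor $\Lie_X\nabla$ equals $\nabla^2X$ up to a curvature term linear in $X$. It is also the first variation of the Levi-Civita connection in the direction $2\sigma g+2\alpha^2$. Hence $|\nabla^2X|\le C|J|$, with $C$ locally bounded.

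Let $P$ be the Schouten tensor. Its Lie derivative $\Lie_XP$ is linear in $(X,\nabla X)$. As a first variation, it equals $-\Hess\sigma$ plus a linear second-order operator applied to $\alpha^2$. Hence $|\Hess\sigma|\le C|J|$. So $|\nabla J|\le C|J|$, and Gronwall's inequality along curves gives $J\equiv0$.
\end{proof}

We use two elementary Euclidean facts. For $n\ge3$, conformal vector fields of $\R^n$ are polynomials of degree at most two. In any dimension, $h=\Def V$ satisfies the Saint-Venant identity
\begin{equation}\label{eq:SV}
 \partial_i^2h_{jj}+\partial_j^2h_{ii}-2\partial_i\partial_jh_{ij}=0\qquad(i\ne j)
\end{equation}
in every orthonormal coordinate system.

\begin{theorem}\label{thm:zeros}
Let $X$ be a nonzero \mMCVF{} on a Riemannian manifold of dimension $n\ge3$. Then $\sigma(p)\ne0$ at every zero $p$ of $X$.
\end{theorem}

\begin{proof}
Suppose that $X(p)=0$ and $\sigma(p)=0$. For a positive function $q$, the metric $\bar g=g/q$ satisfies
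\begin{equation}\label{eq:rescaled}
 \tfrac12\Lie_X\bar g=\bar\sigma\bar g+q\,\bar\alpha\otimes\bar\alpha,\qquad
 \bar\sigma=\sigma-\tfrac12X\log q,\qquad \bar\alpha=\bar g(X,\cdot).
\end{equation}
Take $q(p)=1$ and use normal coordinates $x$ for $\bar g$ at $p$. A subscript $j$ denotes the Taylor term of degree $j$. Then $\bar g_1=0$ and $\bar\sigma_0=0$, and $S:=X_1=Fx$ with $F$ skew-symmetric. In degree one, \eqref{eq:rescaled} reads $\Def X_2=\bar\sigma_1\delta$, so
\[
 \bar\sigma_1=b\cdot x,\qquad X_2=(b\cdot x)x-\tfrac12|x|^2b
\]
for some $b\in\R^n$. In degree two it reads
\begin{equation}\label{eq:deg2}
 \Def X_3+\tfrac12\Lie_S\bar g_2=\bar\sigma_2\delta+S^*\otimes S^* .
\end{equation}
Averaging a tensor over the compact group $\overline{\{e^{tF}\}}$ commutes with $\Def$ and annihilates every term $\Lie_S(\cdot)$. There are three cases.

\smallskip
\emph{Case 1: $F\ne0$ and $n\ge4$.}
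The average of \eqref{eq:deg2} has the form $\Def Y=\tau\delta+S^*\otimes S^*$. By \eqref{eq:SV},
\[
 \partial_i^2\tau+\partial_j^2\tau=-6F_{ij}^2\qquad(i\ne j).
\]
Therefore $F_{12}^2+F_{34}^2=F_{13}^2+F_{24}^2$ in every orthonormal basis. Choose $e_1,e_2$ spanning an $F$-invariant plane with $F_{12}\ne0$. Then $F_{13}=F_{24}=0$, a contradiction.

\smallskip
\emph{Case 2: $F\ne0$ and $n=3$.}
Use cylindrical coordinates $(r,\varphi,z)$ with $S=\mu\partial_\varphi$ and $\mu\ne0$. Since $d\bar\sigma=d\sigma-\frac12dq\circ F$ at $p$, we can choose $dq(p)$ so that $b=\beta\partial_z$. We then choose the Hessian of $q$ at $p$ so that the Ricci tensor of $\bar g$ vanishes at $p$. In dimension three, this gives $\bar g_2=0$.

There are no cubic conformal fields, so \eqref{eq:deg2} now determines $X_3$. Substitution shows that
\begin{equation}\label{eq:X2X3}
 X_2=\beta\Bigl(zr\,\partial_r+\frac{z^2-r^2}{2}\,\partial_z\Bigr),\qquad
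 X_3=\frac{\mu^2}2\Bigl((3z^2r-r^3)\partial_r+(z^3-3zr^2)\partial_z\Bigr),
\end{equation}
with $\bar\sigma_2=\frac32\mu^2(z^2-r^2)$. If $\beta\ne0$, put $j=3$ and $V=X_2$. If $\beta=0$, put $j=4$ and $V=X_3$; in this case $X_2=0$ and $\bar\sigma_1=0$. In both cases, the terms of degree $j$ in \eqref{eq:rescaled} are
\[
 \Def X_{j+1}+\tfrac12\Lie_S\bar g_j
 =\bar\sigma_j\delta+S^*\otimes V^*+V^*\otimes S^*+q_{j-2}\,S^*\otimes S^* .
\]
The field $V$ is rotation invariant and orthogonal to $S$. Average the equation, and write the average of $X_{j+1}$ on $r>0$ as $Y^r\partial_r+Y^z\partial_z+fS$, with coefficients depending on $(r,z)$. Evaluating on $(S,v)$, for $v=\partial_r$ and $v=\partial_z$, gives
\[
 \tfrac12|S|^2\,df(v)=|S|^2\,V^*(v).
\]
Hence $dV^*=0$. But \eqref{eq:X2X3} gives
\[
 dX_2^*=2\beta r\,dz\wedge dr,\qquad dX_3^*=6\mu^2zr\,dz\wedge dr,
\]
so $dV^*\ne0$ in both cases.

\smallskip
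\emph{Case 3: $F=0$.}
Take $q=1$. Lemma~\ref{lem:jet} gives $b\ne0$. By \eqref{eq:deg2}, $X_3$ is a cubic conformal field, so $X_3=0$. Pass to the inverted coordinates $y=x/|x|^2$. They send $X_2$ to the constant field $e=-b/2$, and $X_j$ to a field homogeneous of degree $2-j$. Thus $g=|y|^{-4}\tilde g$, where, as $|y|\to\infty$,
\[
 \tilde g=\delta+h_{-2}+h_{-3}+O(|y|^{-4}),\qquad X=e+V_{-2}+V_{-3}+O(|y|^{-4}).
\]
Subscripts now denote degrees of homogeneity on $\R^n\setminus\{0\}$, and the first derivatives of the remainders are $O(|y|^{-5})$.

Apply \eqref{eq:rescaled} to $\tilde g$, with $q=|y|^{-4}$. Taking the trace shows that the expansion of the factor $\tilde\sigma$ begins in degree $-3$. All products of two correction terms in the equation are therefore $O(|y|^{-5})$, and the terms of degree $-4$ give
\[
 \tfrac12\partial_eh_{-3}+\Def V_{-3}=\tilde\sigma_{-4}\,\delta+|y|^{-4}e^*\otimes e^* .
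\]
For $\xi\in e^\perp\setminus\{0\}$, integrate this equation along the line $\xi+\R e$. Every derivative in the direction $e$ integrates to zero. Let $\tau(\xi)$ be the integral of $\tilde\sigma_{-4}$, and let $Y(\xi)$ be the integral of the $e^\perp$-component of $V_{-3}$. The $(e,e)$-component gives
\[
 \tau(\xi)=-|e|^2\int_\R|\xi+te|^{-4}dt=-C|\xi|^{-3},\qquad C>0 .
\]
The components in $e^\perp$ give $\Def Y=\tau\delta$ on $e^\perp\setminus\{0\}$. Since $\dim e^\perp\ge2$, identity \eqref{eq:SV} gives $\partial_1^2\tau+\partial_2^2\tau=0$ for every orthonormal pair in $e^\perp$. For a pair whose first vector is parallel to $\xi$, this sum is $-C(12-3)|\xi|^{-5}\ne0$. This contradiction finishes the proof.
\end{proof}

\subsection{The metric on a basin}

We use the smooth linearization theorem of Sternberg \cite{Sternberg} in two special cases. A vector field is smoothly linearizable at a zero if all eigenvalues of its linear part have the same nonzero real part. A diffeomorphism is smoothly linearizable at a fixed point if all eigenvalues have the same modulus, different from one. In neither case are there resonances.

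The \emph{basin} of a sink or source is the set of points that tend to it as $t\to+\infty$ or $t\to-\infty$, respectively. The rank-one change of the inverse metric used below is that of Li \cite[Theorem 2.3]{Li}. What we add is a smooth solution of the transport equation through the zero, and the flatness of the resulting metric.

\begin{proposition}\label{prop:normal}
Let $n\ge2$, let $X$ be complete, and let $p$ be a zero with $c=\sigma(p)\ne0$. The basin of $p$ has global coordinates $x\in\R^n$ in which $(g,X)$ has the form given in family~\textup{III}, and $k$ has the sign of $c$ everywhere. Away from $p$,
\begin{equation}\label{eq:basin}
 \theta=\frac{X^*}{|X|^2},\qquad \gamma=\bigl(1-k|X|^2\bigr)\gamma_p,\qquad
 \text{where}\quad \theta^2+\gamma_p=\frac{\delta}{|X|^2}.
\end{equation}
If $n\ge3$, then $\Omega$ vanishes identically on the punctured basin if and only if $F=0$.
\end{proposition}

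\begin{proof}
Linearize $X$ near $p$ and extend the coordinates by the flow. This identifies the basin with $\R^n$, where $\Phi_t=e^{ct}e^{tF}$ and $g_p=\delta$. Let $\varepsilon$ be the sign of $c$, and put
\[
 h(x)=\int_{-\varepsilon\infty}^0\bigl(\sigma(\Phi_tx)-c\bigr)\,dt,\qquad
 k(x)=2\int_{-\varepsilon\infty}^0e^{2ct+2h(\Phi_tx)}\,dt .
\]
These integrals and all their derivatives converge locally uniformly. They satisfy
\[
 Xh=\sigma-c,\qquad Xk+2ck=2e^{2h},\qquad \varepsilon k>0 .
\]
By \eqref{eq:identities}, the tensor $Q=e^{2h}g^{-1}+kX\otimes X$ satisfies $\Lie_XQ=-2cQ$. In matrix form,
\[
 Q(\Phi_tx)=e^{tF}Q(x)e^{-tF}.
\]
So the norm of $Q-I$ is constant along orbits. It vanishes at $p$, and hence $Q=I$. Therefore
\[
 g^{-1}=e^{-2h}(\delta^{-1}-kX\otimes X),
\]
which is the formula of family~III. Positivity gives $w=1-k|X|^2>0$. Inverting, we obtain
\[
 g=e^{2h}\bigl(\delta+kw^{-1}X^*\otimes X^*\bigr),\qquad
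 \alpha=e^{2h}w^{-1}X^*,\qquad s=e^{2h}w^{-1}|X|^2 .
\]
This proves \eqref{eq:basin}.

If $F=0$, then $\theta=c^{-1}d\log|x|$ is closed. If $\Omega=0$, then $X^*\wedge dX^*=0$. The two-form $dX^*$ is constant, and $X^*$ takes every value because $c\,\mathrm{Id}+F$ is invertible. For $n\ge3$, this forces $F=0$.
\end{proof}

\section{Classification of complete fields}\label{sec:global}

Throughout this section, $n\ge3$ and $X$ is nonzero and complete. By Theorem~\ref{thm:zeros}, the zeros are isolated, so $M_0$ is connected. Let $\hat d$ be the distance of $\hat g$ on $M_0$.

\subsection{Nonproper flows}

The recurrence argument at the start of the next proof is standard for nonexpanding maps; compare \cite{Calka}.

\begin{proposition}\label{prop:nonproper}
If the flow does not act properly on $M_0$, then $(M,g,X)$ belongs to family~\textup{II}.
\end{proposition}

\begin{proof}
\emph{A closed orbit exists.}
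There are $x_j\to x$ and $t_j\to+\infty$ with $\Phi_{t_j}x_j\to y$, where $x,y\in M_0$. By Lemma~\ref{lem:contraction}, $\Phi_{t_j}x\to y$. Pass to a subsequence such that the numbers $\tau_j=t_{j+1}-t_j$ satisfy $\tau_{j+1}>\tau_j+1$. Then
\[
 \hat d(\Phi_{\tau_j}y,y)\le \hat d(y,\Phi_{t_j}x)+\hat d(\Phi_{t_{j+1}}x,y)\longrightarrow0 .
\]
Choose a flow box $U$ about $y$ that is relatively compact in a larger flow box in $M_0$. Let $\pi$ be its projection to a transversal through $y$. On $U$ we have $s\ge s_0>0$ and $|d\pi(v)|^2\le C\gamma(v,v)$. Choose $r<1$ with $B_{\hat d}(y,3r)\subset U$, and a closed coordinate disc $\Sigma\subset B_{\hat d}(y,r)$ about $y$ in the transversal.

Since $X$ has unit $\hat g$-length, $\Phi_{\tau_j+t}(\Sigma)\subset U$ for $0\le t\le r$ and all large $j$. Hence $\int_0^{\tau_j}s(\Phi_tz)\,dt\to\infty$ uniformly for $z\in\Sigma$. By \eqref{eq:contraction}, the derivative of $\pi\circ\Phi_{\tau_j}|_\Sigma$ tends uniformly to zero. The image of $y$ tends to $y$. For large $j$, this map therefore sends $\Sigma$ into itself and has a fixed point $z_0$. The orbit $\mathcal C$ of $z_0$ is closed. Let $T$ be its least period.

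\emph{It attracts all of $M_0$.}
On $\ker\theta_{z_0}$, the map $d\Phi_T$ is a similarity of ratio $\exp(-\int_0^Ts)<1$. So $\mathcal C$ attracts its $\epsilon$-neighborhood for some $\epsilon>0$. If $x$ is attracted to $\mathcal C$ and $\hat d(x,x')<\epsilon$, then the orbit of $x'$ enters this neighborhood, by Lemma~\ref{lem:contraction}. The basin of $\mathcal C$ is thus open and closed, so it equals $M_0$. Near $\mathcal C$, the function $s$ has a positive lower bound and $|\Omega|_{\hat g}$ is bounded. The last identity in \eqref{eq:contraction} now forces $\Omega=0$ on $M_0$.

\emph{The metric.}
The distribution $\ker\theta$ is integrable. Linearize $\Phi_T$ on a small disc $D$ about $z_0$ in its leaf, normalizing $\gamma=\delta$ at $z_0$. This identifies $L=\bigcup_{j\ge0}\Phi_{-jT}(D)$ with $\R^{n-1}$, and $\Phi_T|_L$ with $A^{-1}$, where $A$ is a linear similarity of ratio $\lambda>1$. Let $G(y)$ be the matrix of $\gamma|_L$, rescaled to have determinant one. Since $\Phi_T|_L$ is conformal, the norm of $G-I$ is $A$-invariant. It vanishes at $0$, so $G=I$.

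The map $\R\times L\to M_0$, $(t,y)\mapsto\Phi_ty$, is a local diffeomorphism. It is onto because every orbit approaches $\mathcal C$. If $\Phi_ty=\Phi_{t'}y'$, apply $\Phi_{jT}$ and let $j\to\infty$. This gives $\Phi_tz_0=\Phi_{t'}z_0$, so $t-t'\in T\Z$. Thus $M_0$ is the quotient of $\R\times\R^{n-1}$ by $(t,y)\mapsto(t+T,Ay)$. On the cover, $\theta=dt$ and $\gamma=W\delta$ with $W_t=-2sW$. Invariance of $\gamma$ gives the stated condition on $W$.

\emph{There are no zeros.}
At a zero, Proposition~\ref{prop:normal} would give $F=0$. The spheres $|x|=\mathrm{const}$ would then be compact leaves of $\ker\theta$. But every leaf is diffeomorphic to $\R^{n-1}$. Hence $M=M_0$.
\end{proof}

\subsection{Fields with two zeros}

A single source or sink may have any rotational part $F$. The next proposition shows that this freedom disappears when both are present. Equations \eqref{eq:KK1} and \eqref{eq:KK2} below are part of the known Kaluza--Klein reduction of conformal flatness; compare \cite{GJ}.

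\begin{proposition}\label{prop:twist}
Suppose that $M_0$ is the punctured basin both of a source $p_-$ and of a sink $p_+$. Then $\Omega=0$.
\end{proposition}

\begin{proof}
The tensors $\gamma_\pm=\gamma_{p_\pm}$ of \eqref{eq:basin} are invariant under the flow. Together with $\Omega$, they descend to the orbit space $N\cong\Sph^{n-1}$. Since $k>0$ for the source and $k<0$ for the sink,
\begin{equation}\label{eq:strict}
 \gamma_+=e^{2f}\gamma_-,\qquad f<0\ \text{ on }N .
\end{equation}
Both metrics $\theta^2+\gamma_\pm$ are conformally flat. Suppose that $\Omega\not\equiv0$.

\smallskip
\emph{Case 1: $n\ge4$.}
Let $B=\theta^2+\gamma_\pm$, and let $e_1,e_2,e_3$ be orthonormal for $\gamma_\pm$. Write $K_{ij}$ for the sectional curvatures of $\gamma_\pm$, and $\nabla$ for its connection. O'Neill's formulas \cite{ONeill} for the submersion $M_0\to N$ give
\[
 \sec_B(e_i,e_j)=K_{ij}-\tfrac34\Omega_{ij}^2,\qquad
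 \sec_B(X,e_i)=\tfrac14|\iota_{e_i}\Omega|^2,
\]
and $R_B(e_2,e_3,e_1,X)$ equals $\frac12(\nabla_{e_1}\Omega)(e_2,e_3)$ up to sign. The curvature tensor of a conformally flat metric vanishes on four orthogonal vectors. It also satisfies $\sec(v,w)=P(v,v)+P(w,w)$ for orthonormal $v,w$. Hence, for both $\gamma_-$ and $\gamma_+$,
\begin{gather}
 (\nabla_{e_1}\Omega)(e_2,e_3)=0,\label{eq:KK1}\\
 4(K_{12}-K_{23})=3\Omega_{12}^2-3\Omega_{23}^2+|\iota_{e_1}\Omega|^2-|\iota_{e_3}\Omega|^2 .\label{eq:KK2}
\end{gather}
Comparing the two versions of \eqref{eq:KK1}, by the conformal change formula for the connection, gives
\[
 3\,df(e_1)\,\Omega(e_2,e_3)=(df\wedge\Omega)(e_1,e_2,e_3).
\]
Let $E$ be a three-dimensional tangent subspace on which $\Omega\ne0$, and write $\Omega|_E=*\omega$ with $\omega\in E^*$. The last identity says that $df(v)\,\omega(v)$ has the same value for all unit vectors $v\in E$. This value is zero, as we see by taking $v\in\ker\omega$. Hence $df|_E=0$. At a point where $\Omega\ne0$, every vector lies in such a subspace $E$. So $f$ is locally constant on $\{\Omega\ne0\}$.

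On this open set, passing from $\gamma_-$ to $\gamma_+$ multiplies the left side of \eqref{eq:KK2} by $e^{-2f}$ and the right side by $e^{-4f}$. As $f\ne0$, both sides vanish. Now choose $e_1,e_2$ maximizing $\Omega_{12}>0$. Then $\Omega_{23}=0$ and $|\iota_{e_3}\Omega|\le|\iota_{e_1}\Omega|=\Omega_{12}$. The right side of \eqref{eq:KK2} is at least $3\Omega_{12}^2$, a contradiction.

\smallskip
\emph{Case 2: $n=3$.}
In either basin, use spherical coordinates $(e^\tau,\vartheta,\varphi)$ in which $X=c\partial_\tau+\mu\partial_\varphi$. Here $\mu\ne0$ by Proposition~\ref{prop:normal}. The functions $\vartheta$ and $\psi=\varphi-\mu\tau/c$ are spherical coordinates on $N$. With $\Delta=c^2+\mu^2\sin^2\vartheta$, formula \eqref{eq:basin} gives
\[
 \theta=\frac{d\tau}c+\frac{\mu\sin^2\vartheta}{\Delta}\,d\psi,\qquad
 \gamma_p=\frac1\Delta\Bigl(d\vartheta^2+\frac{c^2\sin^2\vartheta}{\Delta}\,d\psi^2\Bigr).
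\]
Thus $\Omega$ is the area form of $\gamma_p$ multiplied by $\chi=2\mu|c|\Delta^{-1/2}\cos\vartheta$. Its zero set $\Gamma$ is the equator. Put $R^2=c^2+\mu^2$. The length of $\Gamma$ is $2\pi|c|/R^2$, and $|d\chi|=2|\mu c|$ along $\Gamma$. Therefore
\begin{equation}\label{eq:invariants}
 \int_N|\Omega|=\frac{4\pi|\mu|}{R^2},\qquad
 \Bigl(\int_\Gamma|d\chi|^{1/3}d\ell\Bigr)^3=16\pi^3\,\frac{|\mu|}{R^2}\Bigl(\frac cR\Bigr)^4 .
\end{equation}
Under a conformal change by $e^{2f}$, the function $\chi$ is multiplied by $e^{-2f}$, and $|d\chi|$ along $\Gamma$ by $e^{-3f}$. So both quantities in \eqref{eq:invariants} depend only on $\Omega$ and the conformal class. They determine $|\mu|/R^2$ and $|c|/R$, hence also $|\mu|/R$ and $R$. Consequently $\Gamma$ has the same length for $\gamma_-$ and $\gamma_+$. This contradicts \eqref{eq:strict}.
\end{proof}

\subsection{Proof of the classification}

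\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:nonproper}, we may assume that the flow acts properly on $M_0$. Then $M_0=\R\times N$ with $N$ a connected manifold. If $X$ has no zero, Lemma~\ref{lem:model} gives family~I.

Let $p$ be a zero. It is a source or a sink by Theorem~\ref{thm:zeros}. The orbits in its punctured basin form an open subset of $N$. This subset is also compact, being the image of a sphere about $p$. So it equals $N$, and the punctured basin equals $M_0$. In particular, there is at most one source and at most one sink. If there is exactly one zero, Proposition~\ref{prop:normal} gives family~III.

Suppose that there are a source $p_-$ and a sink $p_+$, and put $a_\pm=|\sigma(p_\pm)|$. By Propositions~\ref{prop:twist} and~\ref{prop:normal}, $F=0$ at both. In the corresponding coordinates $x_\pm$,
\[
 \theta=a_-^{-1}d\log|x_-|=-a_+^{-1}d\log|x_+| .
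\]
Define $t$ and $y\in\Sph^{n-1}$ by $x_-=e^{a_-t}y$. After rescaling $x_+$ by a constant, $x_+=e^{-a_+t}\Psi(y)$ for a diffeomorphism $\Psi$ of $\Sph^{n-1}$. Now $\gamma_-=a_-^{-2}g_{\Sph}$ and $\gamma_+=a_+^{-2}\Psi^*g_{\Sph}$ are conformal to each other. Hence $\Psi$ is a conformal diffeomorphism of the sphere, that is, a M\"obius transformation. Writing $\gamma=Wg_{\Sph}$, we obtain \eqref{eq:model} from \eqref{eq:contraction} and \eqref{eq:poles} from \eqref{eq:basin}. This is family~IV. The four families are distinguished by their zeros and closed orbits.

For the converse, Lemma~\ref{lem:model} covers families~I and~II. In family~III, put $2e^{2h}=Xk+2ck$. Differentiation gives the last identity in \eqref{eq:identities} with $\sigma=c+Xh$.

In family~IV, it remains to check the two added points. With $x=x_-$ and $r=|x|$, we have $X=a_-x$ and
\[
 \hat g=\frac{\delta-k_-\bigl(r^2\delta-(x\cdot dx)^2\bigr)}{a_-^2r^2},\qquad
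 s=\frac{a_-r^2\,(2k_-+x\cdot\nabla k_-)}{2(1-r^2k_-)} .
\]
So $g=s\hat g$ is smooth and positive definite at $x=0$. The same formulas hold at $x_+=0$, with $(a_-,k_-)$ replaced by $(-a_+,-k_+)$. The trace-free part of \eqref{eq:main} extends to both points by continuity, and the trace defines a smooth $\sigma$.
\end{proof}

\section{Closed manifolds and constant conformal factors}\label{sec:applications}

\subsection{The sphere theorem}

In family~IV, put $u=W^{-1/2}$ and $\rho=(-W_t/2)^{1/2}$. Then
\begin{equation}\label{eq:urho}
 g=\rho^2\bigl(u^2dt^2+g_{\Sph}\bigr),\qquad s=\rho^2u^2,\qquad u_t=\rho^2u^3 .
\end{equation}

\begin{lemma}\label{lem:flat}
If a metric in family~\textup{IV} is conformally flat, then $u(t,\cdot)$ is affine for every $t$.
\end{lemma}

\begin{proof}
For the metric $u^2dt^2+g_{\Sph}$, the slices $t=\mathrm{const}$ are totally geodesic. If $v,w$ are vector fields on $\Sph^{n-1}$, then $\nabla_{\partial_t}v=\nabla_v\partial_t=(vu/u)\partial_t$ and
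\[
 \Ric(\partial_t,v)=0,\qquad \Ric(v,w)=(n-2)g_{\Sph}(v,w)-u^{-1}\Hess_{\Sph}u\,(v,w).
\]
It follows that the Schouten tensor satisfies
\[
 (\nabla_{\partial_t}P)(v,w)-(\nabla_vP)(\partial_t,w)=\partial_t\bigl(P(v,w)\bigr).
\]
The left side is a component of the Cotton tensor, so it vanishes. Hence the trace-free part of $u^{-1}\Hess_{\Sph}u$ is independent of $t$. By \eqref{eq:poles}, $u(t,\cdot)\to a_-$ in $C^2$ as $t\to-\infty$. This trace-free part is therefore zero.
\end{proof}

We also need Obata's theorem \cite{Obata}: a metric of constant scalar curvature that is conformal to $g_{\Sph}$ is a constant multiple of a M\"obius pullback of $g_{\Sph}$. In dimension two this is elementary. If such a metric is written as $\rho^2g_{\Sph}$, then $1/\rho$ is affine.

\begin{proof}[Proof of Theorem~\ref{thm:B} for $n\ge3$]
The field is complete, and only family~IV contains closed manifolds. So $M$ is the union of the discs $\{t\le0\}$ and $\{t\ge0\}$, glued by $\Psi$. Every M\"obius transformation is isotopic to an orthogonal map. Hence $M$ is diffeomorphic to the standard $\Sph^n$.

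(i) Suppose that $\Ric=\lambda g$. The slices $t=\mathrm{const}$ are totally umbilic. By the Codazzi equation, their principal curvature is constant on each slice. By the Gauss equation, the slice metrics $\rho^2g_{\Sph}$ then have constant scalar curvature. So they are round, and $1/\rho(t,\cdot)$ is affine.

By the Gauss equation again, all planes tangent to a given slice have the same sectional curvature $K$ in $M$. The Einstein condition gives the value $\lambda-(n-2)K$ for all planes containing the normal. Summing these gives $\lambda=(n-1)K$. The remaining curvature components vanish by the Codazzi equation. Thus $g$ has constant curvature, and $M$ is a round sphere.

By Lemma~\ref{lem:flat}, $u$ is affine on each slice, and hence so is $u_t$. Equation \eqref{eq:urho} gives the relation
\[
 u_t\cdot(1/\rho)^2=u^3
\]
between three positive affine functions. On a great circle, parametrized by $|z|=1$, a positive affine function is a constant multiple of $(1-\beta z)(1-\bar\beta/z)$ with $|\beta|<1$. Comparing the zeros in $|z|>1$ shows that $1/\rho$ and $u$ have the same $\beta$. So $\rho u$ is constant on every great circle, and $s$ depends only on $t$.

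Hence $\alpha=s\,dt$ is closed. Since $M$ is simply connected, $\alpha=-d\log v$ for some $v>0$. Equation \eqref{eq:main} becomes $\Hess v=-\sigma vg$, so $v$ is affine.

(ii) If $\alpha=s\,dt$ is closed, then $s=-\frac12(\log W)_t$ depends only on $t$. Since $W\to a_-^{-2}$ as $t\to-\infty$, the same is true of $W$. So $g$ is conformally flat on $M_0$, and by continuity on $M$. By Kuiper's theorem \cite{Kuiper}, a closed simply connected conformally flat manifold is conformal to the round sphere. Obata's theorem gives the second assertion.

(iii) On the round sphere, $-\grad\log v$ is a solution for every nonconstant positive affine function $v$. So family~IV is nonempty. Add to its function $W$ a $C^1$-small function with compact support in $\R\times\Sph^{n-1}$. This preserves the conditions $W>0$, $W_t<0$ and \eqref{eq:poles}. We can arrange that $W^{-1/2}$ is not affine on some slice. The new metric is not conformally flat by Lemma~\ref{lem:flat}, and $d\alpha\not\equiv0$ by (ii).
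\end{proof}

\begin{remark}
The Weyl connection $\nabla_YZ+\omega(Y)Z+\omega(Z)Y-g(Y,Z)\omega^\sharp$ changes the symmetric Ricci tensor by $-(n-2)(\frac12\Lie_{\omega^\sharp}g-\omega\otimes\omega)$, up to a multiple of $g$. Theorem~\ref{thm:B} therefore has the following interpretation. On a closed Riemannian manifold of dimension $n\ge3$ that is not diffeomorphic to $\Sph^n$, no other Weyl connection has the same trace-free symmetric Ricci tensor as the Levi-Civita connection.
\end{remark}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:B} for $n=2$]
Write $g=e^{2h}|dz|^2$ and $X=\xi\partial_z+\bar\xi\partial_{\bar z}$ in isothermal coordinates. The trace-free part of \eqref{eq:main} is
\begin{equation}\label{eq:surface}
 \xi_{\bar z}=\tfrac12e^{2h}\xi^2 .
\end{equation}
If $f$ is a local solution of $f_{\bar z}=\frac12e^{2h}\xi$, then $e^{-f}\xi$ is holomorphic. So the zeros of a nonzero solution are isolated and have positive index. There is at least one zero. Otherwise, by \eqref{eq:contraction}, the diffeomorphism $\Phi_1$ would strictly decrease the finite $\hat g$-area of $M$. The Poincar\'e--Hopf theorem now shows that the Euler characteristic is positive.

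Conversely, let $g$ be any metric on $\Sph^2$, and let $V=\zeta\partial_z+\bar\zeta\partial_{\bar z}$ be a nonzero conformal field. The $(0,1)$-part of $g(V,\cdot)$ is $\frac12e^{2h}\zeta\,d\bar z$. Since $H^{0,1}(\Sph^2)=0$, there is a complex function $v$ with $v_{\bar z}=-\frac12e^{2h}\zeta$. After adding a large real constant, $v$ has no zero. Then $\xi=\zeta/v$ solves \eqref{eq:surface}.

For the projective plane, uniformize the double cover so that the deck transformation $\iota$ is the antipodal map. Take $V$ to be a rotation field, and replace $v$ by $\frac12(v+\overline{v\circ\iota})$ before adding the constant. The resulting field is $\iota$-invariant and descends.
\end{proof}

\subsection{Complete metrics with constant conformal factor}

The first step is the Riemannian version of the Riccati argument in \cite[Theorem 2.2]{LDZ}. The formula for the metrics in (i) is an instance of \cite[Corollary 2.4]{Li}.

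\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\sigma=c$. Along a unit-speed geodesic, the tangential component $f$ of $X$ satisfies $f'=f^2+c$ on all of $\R$. Since $X$ is nonzero, this forces $c<0$ and $f^2\le-c$. Replacing $(g,X)$ by $(|c|g,X/|c|)$, we may assume $c=-1$. Then $s\le1$, so $X$ is complete. Also $\Lie_Xg=2(\alpha^2-g)\le0$, so the forward flow does not increase $g$-distances.

Suppose that $s<1$ somewhere. Since $Xs=2s(s-1)$, the forward orbit of such a point has finite length. It converges to a zero $p$, which is a sink. The basin of $p$ is open, and it is closed because distances do not increase. So it equals $M$. In the proof of Proposition~\ref{prop:normal} we then have $h=0$ and $k=-1$. This gives (i).

Suppose now that $s\equiv1$, so that $g=\hat g$ and $\alpha=\theta$. Assume that $\Omega\not\equiv0$. In a local transversal on which $\Omega\ne0$, take a small loop bounding a disc with $\int\Omega\ne0$. Its lift tangent to $\ker\theta$, reversed if necessary, joins a point $x$ with $\Omega_x\ne0$ to $\Phi_\epsilon x$, where $\epsilon>0$. By \eqref{eq:contraction}, the map $\Phi_{j\epsilon}$ multiplies the length of this lift by $e^{-j\epsilon}$. So the sequence $\Phi_{j\epsilon}x$ is Cauchy and converges. But $|\Omega|(\Phi_{j\epsilon}x)=e^{2j\epsilon}|\Omega|(x)\to\infty$, a contradiction.

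Hence $\Omega=0$. On the universal cover, $\theta=dt$ with $Xt=1$. The flow identifies the cover with $\R\times N$, where $N=\{t=0\}$, and \eqref{eq:contraction} gives $g=dt^2+e^{-2t}g_N$. The submanifold $N$ is complete because it is closed. This gives (ii).

Conversely, both families satisfy \eqref{eq:identities} with $\sigma=-1$. The warped products in (ii) are complete. In (i), $g^{-1}(dr,dr)=1+r^2$ for $r=|x|$. So $\operatorname{arsinh}r$ is a proper Lipschitz function, and $g$ is complete.
\end{proof}

In Theorem~\ref{thm:C}(i), the choice $F=0$ gives hyperbolic space. Every $F\ne0$ gives a complete solution with $d\alpha\ne0$ at the origin.

\end{document}
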